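\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\wh}{\widehat}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Sharp genus bounds for bridge number and distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot in a closed, orientable 3-manifold, with a bridge surface of bridge number $b\geq 2$ and distance $d\geq 3$ in the curve complex. We prove that an essential surface $S$ in the exterior of $K$, whose boundary slope meets the meridian $\Delta\geq 1$ times, satisfies $\big((b-2)(d-2)+2\big)\Delta|\partial S|\leq -2\chi(S)$. In particular, $b\leq 4g-2$ if $K$ has Seifert genus $g$. If the exterior is irreducible and atoroidal, then $K$ has no non-trivial reducing surgery, and it has no non-trivial toroidal surgery unless $b=2$. For all $b\geq 3$ and $d\geq 3$, we determine the least Seifert genus of a knot with a $b$-bridge surface of distance at least $d$.
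\end{abstract}
\maketitle

\section{Introduction}

The complexity of a bridge surface $T$ for a knot $K$ can be measured by its bridge number $b(T)$ or by its distance $d_\mc{C}(T)$ in the curve complex. Blair, Campisi, Johnson, Taylor and Tomova \cite{B1,B2} discovered that, once $d_\mc{C}(T)\geq 3$, the genus of a non-meridional essential surface controls $b(T)$. They obtained the bound $4g(K)+2$ in terms of the Seifert genus $g(K)$, the bound $5$ for knots with a reducing surgery, and the bound $6$ for knots with a toroidal surgery. We prove an inequality that involves the bridge number and the distance together, and deduce:

\begin{theorem}\label{apps1}
Let $K$ be a non-trivial knot in a closed, connected, orientable 3-manifold. Let $T$ be a bridge surface for $K$ that is not a sphere with at most four punctures, and assume $d_\mc{C}(T)\geq 3$.
\begin{enumerate}
\item If $K$ is null-homologous, then $b(T)\leq 4g(K)-2$.
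\item If $K$ has irreducible exterior and a non-trivial reducing surgery, then $b(T)=1$.
\item If $K$ has atoroidal exterior and a non-trivial toroidal surgery, then $b(T)\leq 2$. If the surgery is not longitudinal, then $b(T)=1$.
\end{enumerate}
\end{theorem}

The first conclusion is sharp for every genus. In fact, we find the exact relation between genus, bridge number and distance, for every Heegaard surface of every closed orientable 3-manifold.

\begin{theorem}\label{exact}
Let $T$ be a Heegaard surface for a closed, connected, orientable 3-manifold $M$, and let $b\geq 3$, $d\geq 3$ and $g$ be integers. There is a null-homologous knot $K\subset M$ with $g(K)\leq g$, having $T$ as a bridge surface with $b(T)=b$ and $d_\mc{C}(T)\geq d$, if and only if
\[
\begin{cases}
3d\leq 4g+2 & \text{when $b=3$ and $T$ is a sphere,}\\
(b-2)(d-2)\leq 4g-4 & \text{when $b$ is even,}\\
(b-1)(d-2)\leq 4g-6 & \text{in all other cases.}
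\end{cases}
\]
When $T$ is a sphere, $K$ can be chosen to have bridge number exactly $b$.
\end{theorem}

For example, a bridge sphere with at least six punctures for a genus one knot has distance at most 2. For genus two knots, the bridge numbers of the bridge spheres of distance at least 3 are precisely $3$, $4$ and $6$.

For bridge spheres in $S^3$, the second conclusion of Theorem \ref{apps1} says that a counterexample to the cabling conjecture has distance at most 2. This was known, by combining \cite{B1} with work of Hoffman and Grove on knots of small bridge number; see \cite[Section 2.1]{B2}. Our argument does not use that work and applies in every 3-manifold. It says nothing about knots of distance at most 2.

The third conclusion shows that a hyperbolic knot in $S^3$ having a bridge sphere with $b(T)\geq 3$ and $d_\mc{C}(T)\geq 3$ has no toroidal surgery. In \cite{B1,B2} this is proved for $b(T)\geq 7$. (It is quoted without that restriction in \cite[Section 5]{B3}, with reference to those two papers.)

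\section{Background and Previous Results}

Let $K$ be a knot in a compact, connected, orientable 3-manifold $M$, with exterior $M_K$. A \defn{bridge surface} $T$ divides $M$ into compressionbodies $T_\down$ and $T_\up$, each meeting $K$ in $b=b(T)$ arcs that are simultaneously parallel into $T$. We call these arcs \defn{strands}. We never allow $T$ to be a sphere with $b\leq 2$. Write $T_K$, $H_\down$ and $H_\up$ for the intersections of $T$, $T_\down$ and $T_\up$ with $M_K$. The annulus of $\partial M_K$ surrounding a strand is its \defn{tube}.

We often regard the components of $\partial T_K$ as punctures. A \defn{circle} is a simple closed curve. A circle in $T_K$ is \defn{trivial} if it bounds a disc, and \defn{essential} if it is neither trivial nor peripheral. An arc is \defn{essential} if it is not boundary parallel, and is a \defn{loop} if its ends are at the same puncture. Arcs and circles in $T_K$ are considered up to isotopy and placed in pairwise minimal position.

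The curve complex $\mc{C}(T)$ has a vertex for each essential circle and an edge for each disjoint pair. Let $\mc{D}_\down$ and $\mc{D}_\up$ be the sets of vertices that bound discs in $H_\down$ and $H_\up$. The \defn{distance} $d=d_\mc{C}(T)$ is the distance between these sets, following Hempel \cite{He}. Let $f_\down(\gamma)$ and $f_\up(\gamma)$ be the distances from a vertex $\gamma$ to $\mc{D}_\down$ and $\mc{D}_\up$, so that
\[
f_\down(\gamma)+f_\up(\gamma)\geq d.
\]
A meridian is not null-homotopic in $H_\down$. So, by Dehn's lemma, a non-trivial circle that is null-homotopic in $H_\down$ lies in $\mc{D}_\down$.

For an essential arc $\kappa$, let $\wh\kappa$ consist of the essential boundary circles of a regular neighborhood of $\kappa$ in $T$. There is one such circle, or possibly two if $\kappa$ is a loop. Let $f_\down(\kappa)$ and $f_\up(\kappa)$ be the least values of $f_\down$ and $f_\up$ on $\wh\kappa$. A \defn{lower shadow} is an arc that cobounds a \defn{bridge disc} with a strand of $T_\down$, that is, an embedded disc in $T_\down$ with interior disjoint from $K$. A \defn{lower curve} is a lower shadow or a circle in $\mc{D}_\down$. If $\alpha$ is a lower shadow, then $\wh\alpha\in\mc{D}_\down$. Hence every essential circle that misses a lower curve has $f_\down\leq 1$. Upper shadows and upper curves are defined in the same way.

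Throughout, $S$ is a compact orientable surface properly embedded in $M_K$. Its boundary $\partial_K S$ on the torus around $K$ is non-empty, and each component of $\partial_K S$ meets the meridian minimally in $\Delta\geq 1$ points. We put
\[
n=\Delta|\partial_K S|.
\]
We call $S$ \defn{essential} if it is incompressible and boundary incompressible.

Bachman and Schleimer \cite{BS} bounded the distance of $T$ in the arc and curve complex by $2-\chi(S)$, for connected essential $S$. The main theorem of \cite{B1} states that $(b-4)n\leq -2\chi(S)$ when $d\geq 3$. For the arc and curve distance $d_\mc{AC}$, the paper \cite{B2} proves bounds of the form $\Delta b(d_\mc{AC}-2)\leq \max(1,4g-2)$, where $g$ is the genus of $S$. Since $d\leq 2d_\mc{AC}$, this gives $b(d-4)\leq 8g-4$ for a Seifert surface. We obtain $(b-2)(d-2)\leq 4g-4$.

Our method of counting saddles in a sweepout, including the index $J$ below, comes from \cite{BS,B1,B2}. The count in \cite{B1} discards all arcs at four of the punctures, and the new work in Section \ref{proofs} is to account for those arcs. The examples in Section \ref{examples} use subsurface projections to force distance, as do those of Ido, Jang and Kobayashi \cite{IJK}.

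\section{Theorems and Proofs}\label{proofs}

Theorem \ref{apps1} will follow from:

\begin{corollary}\label{apps2}
Let $M$ be closed, and suppose that $b\geq 2$ and $d\geq 3$. If $S$ is connected, essential and of genus $g$, then
\[
\big((b-2)(d-2)+2\big)\Delta\leq \frac{4g-4}{|\partial S|}+2.
\]
In particular, $g\geq 1$ and $b\Delta\leq 4g-2$.
\end{corollary}

As in \cite{B1}, the underlying theorem only needs $S$ to be well placed with respect to a sweepout. Let $h\colon M\to[0,1]$ be a \defn{sweepout} by $T$. Thus $h^{-1}(0)$ and $h^{-1}(1)$ are spines of the two sides, and over $(0,1)$ the pair $(M,K)$ is a product. We use the product to identify each $T_t=h^{-1}(t)$ with $T$. Arrange that $\partial_K S$ meets these levels minimally and that $h|_S$ is Morse over $(0,1)$, with distinct critical values. At a regular level, $S\cap T_t$ then has $bn$ arcs, with $n$ ends at each puncture. Since $S$ is two-sided, the curves just before a critical value and those just after it can be isotoped in $T_K$ to have disjoint interiors.

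An \defn{essential sequence} consists of regular values $t_{-1}<t_0<\dots<t_{N+1}$, with $N\geq 0$ and with one critical value between consecutive terms, such that:
\begin{itemize}
\item for $0\leq i\leq N$, each arc of $S\cap T_{t_i}$ is essential in both surfaces, and each circle bounds a disc in both $S$ and $T_K$ or in neither;
\item $S\cap T_{t_{-1}}$ contains a lower curve $\alpha$, and $S\cap T_{t_{N+1}}$ contains an upper curve $\beta$.
\end{itemize}
This is the maximally essential interval of \cite{B1}, with trivial circles permitted. (As in the proof given there, the boundary compressing discs at the two ends are taken to be bridge discs.)

\begin{theorem}[Main Theorem]\label{main}
Suppose that $b\geq 2$ and $d\geq 3$, that no component of $S$ is a sphere or a disc, and that $S$ has an essential sequence. Then
\[
\big((b-2)(d-2)+2\big)\,\Delta\,|\partial_K S|\leq -2\chi(S).
\]
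\end{theorem}

We assume $b\geq 2$ from now on. Each of the next three lemmas also holds with the two sides of $T$ exchanged.

\begin{lemma}\label{arcs}
Let $\alpha$ be a lower curve, and let $\kappa$ be an essential arc whose interior misses $\alpha$.
\begin{enumerate}
\item Either $f_\down(\kappa)\leq 1$, or $\alpha$ is a shadow and $\partial\kappa=\partial\alpha$.
\item Suppose that $\partial\kappa=\partial\alpha$. If a circle bounding a disc in $H_\down$ misses $\alpha$ and crosses $\kappa$ once, then $f_\down(\kappa)\leq 1$.
\item Suppose that $\partial\kappa=\partial\kappa'=\partial\alpha=\{p,q\}$, where $\kappa'$ is not isotopic to $\kappa$ and has interior disjoint from $\alpha\cup\kappa$. Pushing $\kappa\cup\kappa'$ off $q$, away from $\alpha$, gives an essential loop at $p$ whose interior misses $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\kappa$ has no end on $\alpha$, then $\wh\kappa$ misses $\alpha$. So let $\alpha$ be a shadow with bridge disc $D$, and let $p$ be a common end of $\alpha$ and $\kappa$.

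Suppose first that the other end of $\kappa$ is not on $\alpha$. The strand at that end has a bridge disc $D'$ disjoint from $D$, with shadow $\alpha'$. If $\alpha'$ crosses $\kappa$, take the crossing nearest to $p$, and band $D'$ along $\kappa$ from there to the frontier of a neighborhood of $D$. This gives a new bridge disc, disjoint from $D$, with fewer crossings. We may therefore assume that $\alpha\cup\kappa\cup\alpha'$ is an embedded path. The boundary of its neighborhood is a band sum of $\wh\alpha$ and $\wh\alpha'$, so it bounds a disc in $H_\down$. It misses $\wh\kappa$, and it is non-trivial because $T$ is not a sphere with four punctures.

Now suppose that $\kappa$ is a loop. Its push-off to the side away from $\alpha$ misses $\alpha$, so we are done if this circle is essential. If not, $\kappa$ bounds on that side a disc whose interior misses $\alpha$ and contains exactly one puncture. Let $\kappa_0$ be the arc in this disc from $p$ to the puncture. Then $\wh\kappa=\wh\kappa_0$, and the previous paragraph applies to $\kappa_0$.

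(2) Let $\gamma$ be the circle. A neighborhood $Y$ of $\alpha\cup\kappa\cup\gamma$ is a one-holed torus containing two punctures. Cutting $Y$ along $\gamma$ and $\wh\alpha$ shows that $\partial Y$ is null-homotopic in $H_\down$. It misses $\wh\kappa$, and it is non-trivial because $b\geq 2$.

(3) The side of the loop that faces $q$ is not an unpunctured disc. If the other side were one, then $\kappa$ and $\kappa'$ would be isotopic.
\end{proof}

Since $K$ is connected and $b\geq 2$, a lower shadow and an upper shadow have at most one common end. Part (1) thus implies:
\begin{equation}\label{cross}
\text{if a lower and an upper curve have disjoint interiors, then $d\leq 1$.}
\end{equation}

\begin{lemma}\label{annulus}
Let $A\subset H_\up$ be a properly embedded annulus with boundary $\gamma\cup\gamma'\subset T_K$. If $\gamma$ is essential and $f_\up(\gamma)\geq 2$, then $\gamma$ and $\gamma'$ cobound an annulus in $T_K$.
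\end{lemma}

\begin{proof}
The annulus is incompressible, since $\gamma\notin\mc{D}_\up$. Choose a compressing disc $D$ for $T_K$ in $H_\up$ that meets $A$ minimally. The intersection is non-empty, and by the usual surgeries on $D$ it consists of spanning arcs of $A$. Boundary compress $A$ along an outermost subdisc of $D$. The boundary of the resulting disc is a band sum of $\gamma$ and $\gamma'$. It misses $\gamma$, so it is trivial, and hence $\gamma$ and $\gamma'$ are parallel.
\end{proof}

Now assume the hypotheses of Theorem \ref{main}. For $0\leq i\leq N$, let $C_i$ consist of the arcs and non-trivial circles of $S\cap T_{t_i}$. These circles are essential, since a peripheral circle would enclose inessential arcs. Take the part of $S$ below $T_{t_i}$, and reassign each maximal disc of $S$ bounded by a trivial circle to the side containing the adjacent part of $S$. This gives a subsurface $F_i\subset S$ with frontier $C_i$. Let $F'$ be the closure of $S-F_N$.

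If $P$ is a union of components of $F_i$ or of $F'$, with $m$ arcs in its frontier, its \defn{index} is $J(P)=m/2-\chi(P)$. Every disc component has $m\geq 2$, so all indices are non-negative. Put $J_i=J(F_i)$ and $J'=J(F')$. Then
\[
J_N+J'=-\chi(S).
\]
The boundary of a disc component of $F_0$ is null-homotopic in $H_\down$, because the circles in which its interior meets $T_{t_0}$ are trivial. By Dehn's lemma we may regard these components as disjoint discs in $H_\down$. The same holds for $F'$ and $H_\up$. Their boundaries alternate between arcs in $T_K$ and spanning arcs of tubes, which we call \defn{corners}.

A \defn{move} is a saddle between $t_0$ and $t_N$ that involves no trivial circle, either before or after it. A move attaches a 1-handle to $F_i$, and so raises $J_i$ by one. It \defn{destroys} at most two arcs and \defn{creates} equally many, and each destroyed arc shares an end with each created arc. All other arcs \defn{survive}. At any other critical point, $C_i$ changes only by isotopy or by the gain or loss of two circles that are parallel in both $S$ and $T_K$. There all arcs survive and $J_i$ is unchanged. Hence $J_j-J_i$ is the number of moves between levels $i$ and $j$.

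Call an arc $\kappa$ of $C_0$ \defn{exceptional for $\alpha$} if $f_\down(\kappa)\geq 2$. By Lemma \ref{arcs}(1) it has the same ends as $\alpha$, so there are at most $n$ such arcs. A set of arcs of $C_0$ is \defn{negligible for $\alpha$} if it is empty or consists of mutually isotopic exceptional arcs. We make the same definitions for $\beta$, using $C_N$ and $f_\up$.

\begin{lemma}\label{negligible}
Let $G$ be a set of arcs of $C_0$.
\begin{enumerate}
\item If $G$ is negligible for $\alpha$, then $|G|\leq 2J_0$.
\item Otherwise $G$ contains an arc, or a pair of arcs with the same ends, whose regular neighborhood contains an essential circle with $f_\down\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) follows from parts (1) and (3) of Lemma \ref{arcs}. For (1), let $P$ be a component of $F_0$ with $m$ arcs. If $P$ is not a disc then $2J(P)\geq m$, and if it is a disc then $2J(P)=m-2$. So it suffices to rule out a disc $P$ with at least $m-1$ of its arcs in $G$.

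Let $\partial\alpha=\{p,q\}$ and let $D$ be the bridge disc of $\alpha$. All $m$ corners of such a disc $P$ lie on the tube from $p$ to $q$, and $\partial P$ traverses them in the same direction. Thus all arcs of $P$ join $p$ to $q$. The circles $\partial P$ and $\partial D$ are disjoint in $T_K$, and after tightening in the tube all their crossings have the same sign. Both bound discs in $H_\down$, so their algebraic intersection number is zero. They are therefore disjoint.

Cut the tube along $\partial D$ and number the corners $1,\dots,m$ in order. The arcs of $P$ that are isotopic to those of $G$ form a parallel family of size at least $m-1$. The arc $\alpha$ does not lie between two of them, since it is not isotopic to them. So this family joins corner $i$ at $p$ to corner $i+e$ at $q$, for a fixed $e$ and at least $m-1$ consecutive values of $i$. Hence $|e|\leq 1$. Also $e\neq 0$, because $\partial P$ is connected and $m\geq 2$. Thus some $\kappa\in G$ joins two corners numbered $i$ and $i+1$.

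Slide corners $1,\dots,i$ over $D$ on one side, and corners $m,\dots,i+1$ over $D$ on the other. This turns $\partial P$ into a circle $\gamma\subset T_K$ that bounds a disc in $H_\down$. The corners become $m$ coherently oriented segments parallel to $\alpha$, with $\alpha$ lying between segments $i$ and $i+1$. The arc $\kappa$ follows $\gamma$ from one of these two segments to the other, beginning and ending on the side that faces $\alpha$. These are opposite sides of $\gamma$, so $\kappa$ crosses $\gamma$ once. Lemma \ref{arcs}(2) gives $f_\down(\kappa)\leq 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are three cases.

\medskip
\noindent\textbf{Case 1: $d\geq 4$ and $b\geq 3$.}
A \defn{$j$-witness} at level $i$ is an arc of $C_i$, or a pair of arcs of $C_i$ with the same ends, whose neighborhood contains an essential circle with $f_\down\leq j$. Level $0$ has a $1$-witness, by Lemma \ref{negligible}(2). Level $N$ has no $(d-3)$-witness. Indeed, at least $(b-2)n+1>n$ arcs of $C_N$ would avoid its ends. They would not be negligible for $\beta$, so their neighborhood would contain a circle with $f_\up\leq 1$ and $f_\down\leq d-2$.

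For $1\leq j\leq d-3$, let $i_j\geq 1$ be the first level with no $j$-witness. The arcs of $C_0$ that survive to level $i_1$ are negligible for $\alpha$. At least $bn-2J_0$ arcs are therefore destroyed by then, and so
\[
2J_{i_1}\geq bn.
\]
At least $(b-2)n$ arcs of $C_{i_j}$ avoid the ends of a $j$-witness at level $i_j-1$. They are disjoint from that witness, so every essential circle in their neighborhood has $f_\down\leq j+1$. If $j<d-3$, all of them are destroyed by level $i_{j+1}$, and so
\[
2(J_{i_{j+1}}-J_{i_j})\geq (b-2)n.
\]
If $j=d-3$, those that survive to level $N$ are negligible for $\beta$, and so
\[
2(J_N-J_{i_{d-3}})+2J'\geq (b-2)n.
\]
The sum of these inequalities is $-2\chi(S)\geq bn+(d-3)(b-2)n$, as required.

\medskip
If $d=3$ or $b=2$, the inequality to be proved is $bn\leq -2\chi(S)$. Call an arc of $C_i$ \defn{original} if it has survived from level $0$. An arc that survives from level $0$ to level $N$ is \defn{constant}. Let $c$ be the number of constant arcs, so that $bn-c$ original arcs are destroyed.

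Call an essential arc in $T_K$ \defn{free} if its interior misses $\alpha\cup\beta$. Constant arcs are free. A free arc that is not a loop has $f_\down+f_\up\geq 3$. By Lemma \ref{arcs}(1), it either has $f_\down\geq 2$ and the same ends as $\alpha$, or has $f_\up\geq 2$ and the same ends as $\beta$.

\medskip
\noindent\textbf{Case 2: $d=3$ or $b=2$, and there is no free loop.}
Every constant arc is exceptional for $\alpha$ or for $\beta$. Those that are exceptional for $\alpha$ are mutually isotopic. Otherwise Lemma \ref{arcs}(3), applied with $q$ an end of $\alpha$ not on $\beta$, would give a free loop. The same holds for $\beta$, so $c\leq 2J_0+2J'$ by Lemma \ref{negligible}(1). Since $bn-c\leq 2(J_N-J_0)$, we are done.

\medskip
\noindent\textbf{Case 3: $d=3$ or $b=2$, and there is a free loop.}
Let $\lambda$ be any free loop. By Lemma \ref{arcs}(1), one circle of $\wh\lambda$ has $f_\down\leq 1$ and one has $f_\up\leq 1$. No circle has both properties, so the first meets $\beta$ and the second meets $\alpha$. Thus $\alpha$ and $\beta$ are shadows, and they leave the base point $p$ of $\lambda$ on opposite sides of $\lambda$. Write $\partial\alpha=\{p,q\}$ and $\partial\beta=\{p,r\}$, where $q\neq r$.

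Every free arc now joins $p$ to $p$, $q$ or $r$. The ends of $\lambda$ occupy both sectors into which $\alpha\cup\beta$ divides a neighborhood of $p$. So the interiors of all free arcs lie in one component of $T-(\alpha\cup\beta)$. If free arcs reached both $q$ and $r$, this component would contain a free arc from $q$ to $r$, which is impossible. By symmetry, we may assume that none reaches $r$. Let $s$ be the other end of the upper strand at $q$. Then $s\notin\{p,q,r\}$, and
\begin{equation}\label{nofree}
\text{no free arc has an end at $r$ or $s$.}
\end{equation}

Let $G$ be the set of constant arcs whose component of $F'$ is a rectangle, meaning a disc with two arcs. A corner of $F'$ adjacent to a constant arc leads to $r$ or $s$. So a disc component of $F'$ with $m\geq 3$ arcs has at most $\lfloor m/2\rfloor\leq m-2$ constant arcs. It follows that
\begin{equation}\label{upperpays}
c-|G|\leq 2J'.
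\end{equation}

For $\kappa\in G$, let $\kappa^*\subset C_N$ be the opposite side of its rectangle. Its ends lie in $\{r,s\}$, so it is not constant. Let $G_i$ be the set of $\kappa\in G$ for which $\kappa^*$ survives from level $i$ to level $N$. Then $\varnothing=G_0\subset\dots\subset G_N=G$. Let $l$ be the last level at which $G_l$ is negligible for $\alpha$.

\smallskip
\noindent\emph{Claim. If $l<i\leq N$, no original arc of $C_{i-1}$ has an end at $r$ or $s$.}
\smallskip

The set $G_i$ contains a loop at $p$ or two non-isotopic arcs from $p$ to $q$. Let $\sigma\subset T$ be the closed curve formed by this loop or pair. Let $\sigma^*\subset C_i$ be the closed curve formed by the opposite sides of the corresponding rectangles. Push $\sigma$ off each of its punctures, away from $\alpha$, to get a circle $\gamma$. By Lemma \ref{arcs}(3), $\gamma$ is a push-off of a free loop, so it is essential. It has $f_\down(\gamma)\leq 1$, and hence $f_\up(\gamma)\geq 2$.

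The rectangles, joined by strips in the tubes, give an annulus in $H_\up$ between $\gamma$ and a push-off $\gamma^*$ of $\sigma^*$. By Lemma \ref{annulus}, $\gamma$ and $\gamma^*$ cobound an annulus in $T_K$. The punctures of $\sigma$ and $\sigma^*$ lie just outside this annulus. So it extends to an annulus $Z\subset T$ with $\partial Z=\sigma\cup\sigma^*$ and with no punctures in its interior. At each puncture of $\sigma$, the arc $\alpha$ leaves on the side away from $Z$. The arc $\beta$ leaves $p$ on the other side and does not cross $\partial Z$, so it is a spanning arc of $Z$.

Suppose that $\delta\subset C_{i-1}$ is original and has an end $v\in\{r,s\}$. Its interior misses $\alpha$ and $\partial Z$. By \eqref{nofree} it crosses $\beta$. It therefore lies in $Z$ and is not isotopic to an arc of $\sigma^*$. So $\delta$ is either a spanning arc of $Z$ or the loop $\delta'$ at $v$ that runs once around $Z$. In either case $\delta'$ misses $\alpha$: if $\delta$ is spanning, we obtain $\delta'$ by following $\delta$ to $\gamma$, going around $\gamma$, and returning.

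The arc $\alpha$ begins outside the annulus between $\sigma$ and $\delta'$ and does not cross its boundary, so it misses the interior of that annulus. Up to isotopy, that annulus contains every spanning arc of $Z$ with an end at $v$. One of these arcs has interior disjoint from $\beta$, as we see by cutting $Z$ along $\beta$. It is free, contrary to \eqref{nofree}. This proves the claim.

\smallskip
By the claim, a move after level $l$ that creates an arc $\kappa^*$ destroys no original arc. There are at least $(|G|-|G_l|)/2$ such moves, so
\[
bn-c\leq 2(J_N-J_0)-|G|+|G_l|.
\]
Adding \eqref{upperpays} and using $|G_l|\leq 2J_0$ gives $bn\leq 2J_N+2J'=-2\chi(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{apps2}]
We find an essential sequence by the standard argument; compare \cite{BS}. Consider any regular level. A trivial circle bounds a disc in $S$, by incompressibility. The two ends of an arc are intersections of $\partial S$ with $\partial T_K$ of opposite sign. So a loop joins different components of $\partial S$ and is essential in $S$. Boundary incompressibility now shows that all arcs are essential in $T_K$, and hence that no circle is peripheral.

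If a non-trivial circle bounds a disc in $S$, then an innermost such circle is a lower or upper curve, by Dehn's lemma. If there is no such circle but some arc is inessential in $S$, then an outermost such arc is a lower or upper shadow. So a level containing neither a lower nor an upper curve satisfies the first condition for an essential sequence.

Choose one regular value in each interval between critical values. The first of these levels contains a lower shadow, and the last contains an upper shadow. Let $t_{-1}$ be the last that contains a lower curve, and let $t_{N+1}$ be the next that contains an upper curve. By \eqref{cross}, $t_{N+1}$ exists and $N\geq 0$. This is an essential sequence. Since $S$ contains essential arcs, it is not a disc. Apply Theorem \ref{main}, with $-2\chi(S)=4g-4+2|\partial S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apps1}]
We may assume that $b\geq 2$. For (1), apply Corollary \ref{apps2} to a minimal genus Seifert surface. For (2) and (3), choose a reducing sphere or an incompressible torus in the surgered manifold that meets the core of the surgery as few times as possible. It does meet the core, and its intersection with $M_K$ is an essential surface of genus $0$ or $1$. Corollary \ref{apps2} excludes genus $0$ and gives $b\Delta\leq 2$ in genus $1$.
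\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{exact}]
We may take $d=d_\mc{C}(T)$ and $g=g(K)$. Let $S$ be a minimal genus Seifert surface, so that $n=1$ and $-\chi(S)=2g-1$. For even $b$, Corollary \ref{apps2} is the required inequality.

Let $b=2m+1$. All $J_i$ and $J'$ lie in $\frac12+\mathbb{Z}$, so they are at least $\frac12$. Each $C_i$ has $b$ disjoint arcs. At most one arc is exceptional for $\alpha$, and at most one for $\beta$. Call an isotopy class of circles \defn{odd} at level $i$ if it occurs an odd number of times in $C_i$. The odd classes change only at moves that involve a circle. Such a move either destroys no arc, or destroys one arc and changes the parity of just one class. We will use the following fact and its analogue for $\beta$.

\smallskip
$(*)$ \emph{If $J_0=\frac12$ and some arc is exceptional for $\alpha$, then there is an odd class at level $0$, and it has $f_\down\leq 1$.}
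\smallskip

Indeed, the exceptional arc and one corner form a boundary circle of a component $P$ of $F_0$. The arc is not a shadow, so $P$ is not a disc. Since $J_0=\frac12$, the component $P$ is an annulus whose other boundary is a circle of $C_0$. Every other component has index zero, and so is a rectangle or an annulus bounded by two circles. Thus $C_0$ has an odd number of circles. They all miss $\alpha$, which proves $(*)$.

Suppose that $d=3$. We must show that $2g-1\geq m+2$; when $b=3$ this gives $g\geq 2$ and so also $3d\leq 4g+2$. If it fails, there are at most $m$ moves. Every constant arc is exceptional, so there are at most two of them. Hence there are exactly $m$ moves, $J_0=J'=\frac12$, and some arc is constant. Say it is exceptional for $\alpha$. The odd class given by $(*)$ does not occur at level $N$, where all circles have $f_\up\leq 1$. So some move destroys at most one arc. There is then a second constant arc, which is exceptional for $\beta$. By $(*)$, a second class changes parity. But then at most $2m-2$ arcs are destroyed and three arcs are constant, a contradiction.

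Suppose that $d\geq 4$. For each value $x=J_i$, let $\mc{A}(x)$ consist of the odd classes at level $i$ and the circles $\wh\kappa$ for the arcs $\kappa$ of $C_i$. This set of disjoint circles depends only on $x$. It contains a circle with $f_\down\leq 1$ when $x=J_0$. It also contains one whenever $x\leq b/2$. For otherwise all of the at least $2m$ non-exceptional arcs of $C_0$ have been destroyed by $x-J_0\leq m$ moves. Then $J_0=\frac12$, there is an exceptional arc, and each of these moves destroys two arcs. So the odd class given by $(*)$ is still in $\mc{A}(x)$. Symmetrically, $\mc{A}(x)$ contains a circle with $f_\up\leq 1$ if $x=J_N$ or $x\geq 2g-1-b/2$.

Let $x$ be the largest value for which $\mc{A}(x)$ contains a circle $\gamma$ with $f_\down(\gamma)\leq 1$. Let $y\geq x$ be the least value for which $\mc{A}(y)$ contains a circle $\gamma'$ with $f_\up(\gamma')\leq 1$. Since $d\geq 4$, we have $x<y$. By the previous paragraph, $x\geq b/2$ and $y\leq 2g-1-b/2$. So the number $e=y-x$ of intervening moves satisfies
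\[
1\leq e\leq 2g-1-b.
\]
Some arc survives any $m$ consecutive moves. Such arcs give a path from $\gamma$ to $\gamma'$ of length at most $\lceil e/m\rceil+1$. Hence $d\leq \lceil e/m\rceil+3$, or $e\geq (d-4)m+1$. Thus $2g-1\geq (d-2)m+2$, which is $(b-1)(d-2)\leq 4g-6$.

Finally, let $T$ be a sphere and $b=3$. The three arcs $a_1,a_2,a_3$ at any level determine a pants decomposition, so each set $\mc{A}(\cdot)$ consists just of the circles around its arcs. We claim that if $\kappa$ and $\kappa'$ are not loops and have interiors disjoint from all the $a_i$, then $\wh\kappa$ and $\wh\kappa'$ are at distance at most $2$. This is clear if both miss some $a_i$. Otherwise we may assume that $\kappa$ joins $a_1$ to $a_2$, and that $\kappa'$ joins $a_3$ to $a_1$ or to itself. In the first case, the unused ends of $a_2$ and $a_3$ are joined by an arc missing $\kappa\cup\kappa'$. In the second, $\kappa$ and $\kappa'$ are disjoint or cross once, and if they cross once then a neighborhood of their union has essential boundary. This proves the claim.

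So all circles of $\mc{A}(z)$ are within distance $2$ of all circles of $\mc{A}(z+1)$ and $\mc{A}(z+2)$. Also $\mc{A}(z+2)$ and $\mc{A}(z+3)$ share a circle. By induction on $e$, any circle of $\mc{A}(z)$ and any circle of $\mc{A}(z+e)$ are at distance at most $\lceil 2(e+1)/3\rceil$. As $e\leq 2g-4$, we obtain
\[
d\leq 2+\lceil 2(2g-3)/3\rceil=\lceil 4g/3\rceil,
\]
which is equivalent to $3d\leq 4g+2$.
\end{proof}

\section{Examples}\label{examples}

We now construct the knots required by Theorem \ref{exact}. Fix a Heegaard surface $T$ for a closed manifold $M$. A \defn{system} is a set of $b$ disjoint oriented arcs in $T$, numbered by $\mathbb{Z}/b$. Their ends are the punctures. A \defn{polygon} on two or three arcs of a system is an embedded quadrilateral or hexagon in $T$ that has those arcs as alternate sides, lies to their left, and misses the other arcs. Polygons exist on any given arcs in any cyclic order, and polygons on disjoint sets of arcs can be chosen disjoint.

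Replacing two arcs by the other two sides of a quadrilateral is an oriented band move. It produces a new system, in which each number keeps its initial point. To form a \defn{cap} on a system, divide its arcs into pairs, with one triple if $b$ is odd, and choose disjoint polygons on these groups. Then push the polygons into one of the handlebodies, keeping the arcs of the system fixed. The remaining sides become $b$ trivial strands, and their former positions are the \defn{shadows of the cap}.

Given $g\geq 1$, put $k=2g-1$ if $b$ is even and $k=2g-2$ if $b$ is odd. Take systems $A_0,\dots,A_k$, where the $i$th move, from $A_{i-1}$ to $A_i$, is made on the arcs numbered $2i-1$ and $2i$. Join the trace of these moves to a cap on $A_0$ in $T_\down$ and a cap on $A_k$ in $T_\up$. The result is an orientable surface $S$ with $-\chi(S)=2g-1$, and $T$ is a $b$-bridge surface for $K=\partial S$.

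We can group the arcs in the caps so that $K$ is a knot, and then $S$ has genus $g$. Indeed, the components of $K$ correspond to the cycles of $\pi\sigma'\sigma$. Here $\pi$ is the product of the $k$ transpositions $(2i-1\;\,2i)$. The permutations $\sigma$ and $\sigma'$ record the groupings, and they may be any permutations whose cycles all have length 2, apart from one of length 3 if $b$ is odd.
\begin{itemize}
\item If $b$ is even, take $\sigma(i)=1-i$ and $\sigma'(i)=3-i$. Then $\pi\sigma'\sigma$ permutes the pairs $\{2i-1,2i\}$ cyclically. As $k$ is odd, it returns to each pair with its members exchanged, so it is a $b$-cycle.
\item If $b$ is odd, $\sigma'\sigma$ can be any $b$-cycle. To see this, embed a theta graph in a torus with one complementary disc, add $b-3$ vertices to one edge, and let $\sigma$ and $\sigma'$ rotate the edges about the two classes of vertices of this bipartite graph. The even permutation $\pi$ is a product of two $b$-cycles \cite{Ber}, so we can make $\pi\sigma'\sigma$ a $b$-cycle.
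\end{itemize}

It remains to choose the polygons so that the distance is large. We use the subsurface projection distances $d_X$ of \cite{MM}, where $X$ may be an annulus. A circle \defn{cuts} $X$ if it has non-empty projection, and \defn{misses} $X$ otherwise. A lower bound on $d_X(\gamma,\mc{D})$, for a set $\mc{D}$, means a bound for every member of $\mc{D}$. There is a constant $C\geq 10$ with the following properties.
\begin{enumerate}
\item[(P1)] Circles that cut $X$ and meet at most twice have $d_X\leq C$ \cite{MM}.
\item[(P2)] If every vertex of a geodesic in $\mc{C}(T)$ cuts $X$, then its ends have $d_X\leq C$ \cite[Theorem 3.1]{MM}.
\item[(P3)] If $\partial X$ cuts $Y$, $\partial Y$ cuts $X$, and $\gamma$ cuts both, then $d_X(\gamma,\partial Y)\leq C$ or $d_Y(\gamma,\partial X)\leq C$ \cite{Beh}.
\end{enumerate}

For a system $A$, let $X(A)$ be the complement in $T$ of a regular neighborhood of $A$. The only essential circles missing $X(A)$ are the circles $\wh a$ with $a\in A$. None of them bounds a disc in the complement of the strands of a cap on $A$, since each encloses ends of two different strands. The next lemma adapts an argument of Kobayashi \cite{Ko} and Hempel \cite{He}.

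\begin{lemma}\label{cap}
Assume that $T$ has positive genus or that $b\geq 4$. Let $\mc{D}$ be the disc set of the strands of a cap on $A$, and let $X=X(A)$. There is a homeomorphism $\psi$ supported in $X$, and isotopic to the identity of the closed surface $T$, such that $d_X(\psi^j\gamma,\mc{D})\to\infty$ for each circle $\gamma$ that cuts $X$.
\end{lemma}

\begin{proof}
Let $V$ be the handlebody and $W$ a regular neighborhood of the cap. Choose a collection $E$ of disjoint, non-parallel compressing discs for $X$ in $V-W$ that cuts $V$ into balls of two kinds. A ball of the first kind contains one component of $W$ and is cut off by one disc. A ball of the second kind misses $W$ and meets $T$ in a pair of pants. A \defn{wave} is an essential arc in one of these pairs of pants with both ends on the same boundary circle.

Let $D$ be a disc with $\partial D\in\mc{D}$ meeting $\partial X\cup\partial E$ minimally. We claim that some component $\delta$ of $\partial D\cap X$ either misses $\partial E$ or contains a wave. The frontier of $W$ consists of annuli and at most one pair of pants. It is incompressible in the complement of the strands, since no $\wh a$ lies in $\mc{D}$. So we may assume that $D$ meets it, and $E$, only in arcs.

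Let $D'$ be an outermost subdisc of $D$ cut off by this frontier, or $D$ itself if there are no such arcs. Put $\delta=D'\cap T$. If $D'$ were in $W$, it would separate the ends of some $a\in A$ in their component of $W$. This is impossible, because the rest of the boundary of the pushed-in polygon joins those ends and misses $D'$. So $\delta\subset X$. If $\delta$ meets $\partial E$, then $E$ cuts off an outermost subdisc of $D'$ that meets $\partial D'$ in a subarc of $\delta$. In a ball of the first kind, this subdisc would separate a component of $W$ without meeting it. So the subarc is a wave, and the claim holds.

Let $U\subset\mc{PML}(X)$ be the open set of laminations whose intersection numbers with the boundary circles of each of our pairs of pants satisfy the strict triangle inequalities. It contains a multicurve that meets each circle of $\partial E$ twice, so it is non-empty. A circle in $U$ joins every two boundary circles of each pair of pants, and so crosses every wave.

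Pushing one component of $T-X$ along a filling closed curve gives a homeomorphism $\psi$ that is pseudo-Anosov on $X$ \cite{Kra} and isotopic to the identity of $T$. Mapping class group orbits in $\mc{PML}(X)$ are dense \cite{FLP}, so after conjugating we may assume that the attracting lamination $\mu$ of $\psi$ is in $U$.

Suppose that $d_X(\psi^j\gamma,\partial D_j)$ is bounded along a subsequence, with $\partial D_j\in\mc{D}$. Take $\delta_j\subset\partial D_j$ as in the claim, and let $\gamma_j$ be a circle in the projection of $\delta_j$ to $X$. Thus $\gamma_j$ misses $\delta_j$, and is a bounded distance from $\psi^j\gamma$ in $X$. Since $\mu$ is the only projective lamination having zero intersection with $\mu$, induction along paths of bounded length shows that $\gamma_j\to\mu$. For large $j$, therefore, $\gamma_j$ lies in $U$ and meets $\partial E$. Then $\delta_j$ meets $\partial E$ and contains no wave, a contradiction.
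\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{exact}, when $T$ is not a sphere with $b=3$]
Put $X_i=X(A_i)$, and fix the lower cap. We choose the quadrilaterals in order, so that the two arcs $a$ created by move $i$ satisfy
\[
d_{X_{i-1}}(\wh a,\mc{D}_\down)>C.
\]
For $i=1$, apply a high power of the map in Lemma \ref{cap} to any suitable quadrilateral. Once this holds for $i$, property (P2) shows that every geodesic from $\mc{D}_\down$ to a new circle $\wh a$ contains a circle of $\partial X_{i-1}$. Inductively, no circle of $\partial X_i$ lies in $\mc{D}_\down$, so every member of $\mc{D}_\down$ cuts $X_i$. By (P3), the projection of $\mc{D}_\down$ to $X_i$ is bounded. We can thus arrange the next inequality by applying a high power of a pseudo-Anosov map of $X_i$ to the next quadrilateral.

Finally, take $\psi$ from Lemma \ref{cap} for the upper cap, and apply a high power of $\psi^{-1}$ to its polygons. Since $\psi$ extends over $T_\up$, the set $\mc{D}_\up$ is moved by the same map. We obtain $d_{X_k}(\mc{D}_\down,\mc{D}_\up)>C$.

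Let $m=\lceil b/2\rceil-1$, and regard the arcs of $A_0$ as created by move $0$. We show by induction that an arc $a$ created by move $i$ has
\[
f_\down(a)\geq 1+\lceil i/m\rceil.
\]
This holds for $i=0$. Any $m+1$ consecutive moves use all $b$ numbers, so every arc of $A_i$ was created by move $i-m$ or later. The arcs that survive move $i\geq 1$ therefore have $f_\down\geq\lceil i/m\rceil$. There is at least one of them, so the two destroyed arcs have $f_\down\geq\lceil i/m\rceil-1$. Their circles cross $\wh a$, and so are at distance at least $2$ from it. A shortest path from $\mc{D}_\down$ to $\wh a$ contains the circle of a surviving or a destroyed arc, and this completes the induction.

Every arc of $A_k$ has $f_\down\geq\lceil k/m\rceil$. A shortest path from $\mc{D}_\down$ to $\mc{D}_\up$ contains a circle of $\partial X_k$, and that circle is not in $\mc{D}_\up$. So $d_\mc{C}(T)\geq 1+\lceil k/m\rceil$. This is at least $d$ exactly when $k\geq (d-2)m+1$, which for each parity of $b$ is the inequality of Theorem \ref{exact}.

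It remains to arrange that $K$ has bridge number $b$ when $T$ is a sphere and $b\geq 4$. Consider transitive representations $\rho$ of $\pi_1(T_K)$ in the symmetric group on $\{0,\dots,b\}$ that send meridians to transpositions. Say that $\rho$ \defn{fits} a system $A$ if it sends $\wh a$ to a 3-cycle for each $a\in A$. Its restriction to $X(A)$ then describes a connected genus zero branched cover with $b$ branch points, each having a 3-cycle as monodromy. Liu and Osserman \cite{LO} proved that the pure braid group acts transitively on the connected genus zero covers of a given degree whose local monodromies are single cycles of given lengths. Moreover, twisting about $\wh a$ permutes transitively the three factorizations of $\rho(\wh a)$ into two transpositions. So homeomorphisms supported in $X(A)$ act transitively on the conjugacy classes of representations that fit $A$.

Given a cap on $A$, some representation fits $A$ and extends over the complement of the strands. Namely, base the meridians of the strands through their polygons, and send them to $(0\;1),\dots,(0\;b)$. Given a quadrilateral, some representation fits the systems both before and after the move. Namely, send the meridians of its vertices, based at its center, to $(0\;1),\dots,(0\;4)$. The inverse of their product is a product of two 3-cycles. A 3-cycle is a product of two 3-cycles involving one new symbol, and using this $b-4$ times supplies the monodromies of the other $b-2$ arcs.

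Now fix $\rho$ fitting $A_0$ and extending over $H_\down$. By transitivity, each quadrilateral can first be chosen so that $\rho$ fits the next system, and the upper cap can first be chosen so that $\rho$ extends over $H_\up$. The high powers applied above can be chosen to preserve the conjugacy class of $\rho$, since there are only finitely many classes. The group of $K$ then acts transitively on $b+1$ symbols, with meridians acting as transpositions. It cannot be generated by fewer than $b$ meridians, so $K$ has bridge number $b$.
\end{proof}

The same choices of polygons can be made when $T$ has positive genus, $b=2$ and $g=k=1$. The arcs of $A_1$ then have $f_\down\geq 2$, so $d_\mc{C}(T)\geq 3$. Together with the case $b=4g-2$, $d=3$ of Theorem \ref{exact}, this shows that Theorem \ref{apps1}(1) is sharp for every $g\geq 1$. These knots have genus exactly $g$, by Corollary \ref{apps2}.

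\medskip
From now on, $T$ is a sphere and $b=3$. Here $X(A)$ is a pair of pants, so we use annuli instead. We identify an arc $u$ having distinct ends with the vertex $\wh u$, and write $d_u$ for distance in the annulus about $\wh u$. After enlarging $C$, we have:
\begin{enumerate}
\item[(P4)] If $f_\down(u)\geq 2$, then $\mc{D}_\down$ has $d_u$-diameter at most $C$. The same holds for $f_\up$ and $\mc{D}_\up$.
\end{enumerate}
Indeed, Masur and Schleimer \cite[Theorem 10.1]{MS} show that if a circle in the boundary of a handlebody meets every essential disc, then the disc set has diameter at most 5 in its annulus. Apply this to the lift of $u$ to the double branched cover, a genus two handlebody. Its non-separating discs are the lifts of bridge discs, and a circle that misses an essential disc misses a non-separating one. Lifting distorts annular distances by uniformly bounded multiplicative and additive amounts.

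Given a cap on $A$, say that a circle $\gamma$ \defn{follows} $u\in A$ if either $\gamma=\wh u$, or $\gamma$ cuts $u$ and $d_u(\gamma,s)>C$ for both shadows $s$ of the cap adjacent to $u$.

\begin{lemma}\label{follow}
If $\gamma$ and $\gamma'$, possibly equal, follow different arcs $u,u'\in A$, then every compressing disc for the strands of the cap meets $\gamma\cup\gamma'$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be the shadows opposite $u$ and $u'$ in the hexagon, and let $s''$ be the third shadow. Let $Y$ be the complement of the twice-punctured discs bounded by $\wh s$ and $\wh s'$. The arc $\wh u\cap Y$ runs from $\wh s'$ to itself and cuts off one end of $s''$. By lifting to the annular cover about $\wh u$, we see that $\gamma$ contains a parallel arc. Likewise $\gamma'$ contains an arc from $\wh s$ to itself that cuts off one end of $s''$.

Let $D$ be a compressing disc other than those bounded by $\wh s$ and $\wh s'$, which plainly meet $\gamma\cup\gamma'$. Intersect $D$ minimally with those two discs. An outermost subdisc of $D$, or $D$ itself if the intersection is empty, cannot separate the ends of a strand. So it meets $T$ in an arc or circle in $Y$ that separates $\wh s$ or $\wh s'$ from both ends of $s''$. This crosses one of the two arcs found above.
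\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{exact}, when $T$ is a sphere and $b=3$]
Here $g\geq 2$ and $k=2g-2$. Write $A_i=\{x_{i-1},y_i,x_i\}$, where move $i+1$ replaces $x_{i-1}$ and $y_i$ by $y_{i+1}$ and $x_{i+1}$. These four arcs form a quadrilateral disjoint from $x_i$. We use repeatedly that $x_i$ is the only essential circle missing three sides of this quadrilateral. Write $f=f_\down$.

Choose the quadrilaterals in order. For each arc $u$ destroyed by a move, apply a high power of the Dehn twist about $\wh u$ to the quadrilateral, so that both new arcs $v$ satisfy $d_u(v,w)>10C$. We require this for every earlier arc and every shadow $w$ of the lower cap that cuts $u$. If $f(u)\geq 2$, we also require it for every $w\in\mc{D}_\down$, as (P4) permits. Twist the upper hexagon about each $u\in A_k$ in the same way, with its shadows adjacent to $u$ in the role of $v$. We then have:

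\smallskip
$(**)$ \emph{Let $v\in\{x_{i+2},y_{i+2}\}$ and $u\in\{x_i,y_i,y_{i+1}\}$, with $f(u)\geq 2$. Then $v$ cuts $u$, and every geodesic from $\mc{D}_\down$ to $v$ has a vertex missing $u$.}
\smallskip

For $u=x_i$ and $u=y_{i+1}$ this is (P2). The arcs $y_i$ and $v$ are far apart in the annulus about $y_{i+1}$, so they cut each other. Then $d_{y_i}(v,y_{i+1})\leq C$ by (P1), and (P2) applies to $u=y_i$ as well.

Let $\phi_i=\min(f(x_i),f(y_i))$. We claim that, for $j\geq 2$,
\begin{equation}\label{step}
\phi_i,\ \phi_{i+1}\geq j\quad\Longrightarrow\quad \phi_{i+2}\geq j+1\ \text{ and }\ \phi_{i+3}\geq j+2,
\end{equation}
whenever these terms are defined. Suppose that $v\in\{x_{i+2},y_{i+2}\}$ has $f(v)\leq j$. By $(**)$, the vertex before $v$ on a shortest path from $\mc{D}_\down$ misses $x_i$, $y_i$, $y_{i+1}$ and $v$. It must then be $x_{i+1}$, which cuts $y_i$. This contradiction proves the first inequality.

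Now let $v\in\{x_{i+3},y_{i+3}\}$. The first inequality gives $f(v)\geq j+1$. Suppose that equality holds, and let a shortest path from $\mc{D}_\down$ end with $\gamma',\gamma,v$. By $(**)$, $\gamma$ misses $y_{i+2}$. Since $f(\gamma)=j$, we have $\gamma\neq x_{i+2}$, and so $\gamma$ cuts $x_{i+1}$. Hence $\gamma'$ misses $x_{i+1}$, again by $(**)$. Also $\gamma$ cuts $y_i$, by (P1) and the inequality $d_{x_{i+1}}(v,y_i)>10C$.

Apply $(**)$ to the geodesic ending with $\gamma',\gamma,y_{i+2}$. It shows that each of $x_i$, $y_i$ and $y_{i+1}$ is missed by $\gamma$ or $\gamma'$. So $\gamma'$ misses $y_i$. Since $f(\gamma')=j-1$, we have $\gamma'\neq x_i$. So $\gamma'$ cuts $y_{i+1}$, and $\gamma$ misses $y_{i+1}$. Since $\gamma\neq x_{i+1}$, it follows that $\gamma$ cuts $x_i$, and $\gamma'$ misses $x_i$. Thus $\gamma'$ is the boundary of a neighborhood of $y_i\cup x_{i+1}$, and it separates $x_i$ from $x_{i+1}$. But $\gamma$ misses the path $y_{i+1}\cup y_{i+2}\cup v$, or the tree these three arcs form if they share an end. So $\gamma$ encloses the two remaining punctures, one on $x_i$ and one on $x_{i+1}$. It therefore crosses $\gamma'$. This contradiction proves \eqref{step}.

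To begin the induction, note that $x_1$ and $y_1$ each follow both $x_{-1}$ and $y_0$ for the lower cap. So $\phi_1\geq 2$ by Lemma \ref{follow}. Suppose that $v\in\{x_2,y_2\}$ has $f(v)\leq 2$. By $(**)$, some $\gamma$ with $f(\gamma)=1$ misses $v$ and $y_1$. Since $\gamma\neq x_1$, it cuts $x_0$, and so follows $x_0$. Since $\gamma\neq x_0$, it also cuts $x_{-1}$ or $y_0$, and it follows that arc because it misses $y_1$. This contradicts Lemma \ref{follow}. Thus $\phi_2\geq 3$, and \eqref{step} now gives
\[
\phi_i\geq 1+\lceil 2i/3\rceil\qquad(1\leq i\leq k).
\]

Let $j=1+\lceil 2(k-1)/3\rceil$, so that $y_{k-1}$ and all arcs of $A_k$ have $f\geq j\geq 2$. Suppose that $d_\mc{C}(T)\leq j$. For the upper cap, $y_{k-1}$ follows $x_k$ and $y_k$, so $f_\up(y_{k-1})\geq 2$. Apply (P4), and apply (P1) to $x_k$ and an adjacent upper shadow. They show that $\mc{D}_\up$ is within $2C$ of $x_k$ in the annulus about $y_{k-1}$, and so is far from $\mc{D}_\down$ there. A shortest path from $\mc{D}_\down$ to $\mc{D}_\up$ thus has a vertex $\gamma$ missing $y_{k-1}$. The path must have length $j$, and $\gamma$ must be its penultimate vertex.

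All vertices before $\gamma$ cut every arc of $A_k$. So, by (P2), $\gamma$ follows each arc of $A_k$ that it cuts. Since $\gamma\neq x_{k-1}$, it cuts one of $x_k$ and $y_k$. Call this arc $u$ and the other $u'$. By Lemma \ref{follow}, $\gamma$ misses $u'$ and $x_{k-1}$. It is therefore the boundary of a neighborhood of $y_{k-1}\cup u'$, and it separates $u'$ from $x_{k-1}$. The last vertex of the path misses $\gamma$, so it also misses $u'$ or $x_{k-1}$. This contradicts Lemma \ref{follow}.

Hence $d_\mc{C}(T)\geq j+1=\lceil 4g/3\rceil\geq d$. Finally, Otal \cite{O1,O2} showed that every non-minimal bridge sphere for a knot of bridge number at most 2 is perturbed. By \eqref{cross}, $T$ is not perturbed, so $K$ has bridge number 3.
\end{proof}

\end{document}
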